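\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{The spectrum of a delayed neural field on a rectangle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spek, Polner, Dijkstra and van Gils determined the spectrum and the resolvent of a linearized delayed neural field on a rectangle, when the connectivity is a single exponential. Their proof passes through a fourth order boundary value problem and an eigenfunction basis of $L^2$. We obtain the spectrum without either of these. The characteristic integral operator is a product of two commuting one-dimensional operators, and one of them has an eigenvector in the finite-dimensional null space of the characteristic equation. We then construct the basis by an elementary argument and recover the resolvent formula, now with uniform convergence. An example shows that the eigenfunctions can fail to form a basis; our description of the spectrum holds in that case too.

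\medskip
\noindent\textit{AMS subject classifications.} 34K08, 92C20, 34B24, 45C05, 47A80
\end{abstract}

\section{Introduction}

Neural fields describe the averaged activity of a sheet of neurons by an integro-differential equation. They go back to Wilson and Cowan \cite{WC} and Amari \cite{Amari}, with transmission delays entering in the work of Nunez \cite{Nunez}. Stability and bifurcations of a steady state are governed by the spectrum and the resolvent of the linearization. On an interval, and for connectivities built from exponentials, both were computed by van Gils et al.\ \cite{vG}.

The rectangle was treated by Spek, Polner, Dijkstra and van Gils \cite{SPDG}. Their main result, \cite[Theorem 4.11 and Proposition 4.12]{SPDG}, describes the spectrum and the resolvent for a single exponential. They convert the characteristic equation into a fourth order partial differential equation (PDE), analyze its boundary conditions and separate variables. The eigenvalues of the resulting Sturm--Liouville problems (SLP) are located with Rouch\'e's theorem. To exclude further spectrum, they expand in a basis of eigenfunctions, which is supplied by a theorem of Marchenko \cite{Marchenko}.

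In this paper we show that the spectrum can be found without any completeness result. The proof consists of a Green's function computation on an interval (Lemma~\ref{lem:green}) and a few lines of linear algebra (Theorem~\ref{thm:spectrum}). Its only outside ingredient is the Fredholm alternative. A basis is needed just to write the resolvent as a series, and we construct it directly, without counting roots. This also gives completeness of the eigenfunctions in the supremum norm, a point left open in \cite[Section 4.2.1]{SPDG}.

The ideas we combine are classical. For a real decay rate, the reduction of the exponential kernel to an SLP, and the use of products of its eigenfunctions on a rectangle, are familiar from Karhunen--Lo\`eve expansions \cite{GS}. Here the rate is complex, so the spectral theorem is not available. Brown and Pearcy \cite{BP} proved that the spectrum of a tensor product of Hilbert space operators is the product of the spectra. Our argument amounts to an elementary proof of the compact case of this fact, carried out in the space of continuous functions. The Riesz basis property on an interval is known \cite{Marchenko,BKL}, and \cite{BKL} also studies the Robin Laplacian with a complex parameter on rectangles. Our proof of that property uses the Paley--Wiener perturbation argument \cite{Young} and the idea, due to Guo \cite{Guo}, that only eigenfunctions of high index have to be computed. None of the theorems cited in this paragraph is assumed below.

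Section~\ref{s:setting} fixes the model and recalls the characteristic equation. The spectrum is determined in Section~\ref{s:spectrum} and the resolvent in Section~\ref{s:resolvent}. In Section~\ref{s:example} we exhibit a point at which the eigenfunctions are not complete.

\section{Functional analytic setting}\label{s:setting}

Let $\bar\Omega=[-a,a]\times[-b,b]$. As in \cite[Section 4]{SPDG}, the membrane potential satisfies
\[
\frac{\partial V}{\partial t}(t,r)=-\alpha V(t,r)+\int_\Omega J(r,r')\,S\bigl(V(t-\tau(r,r'),r')\bigr)\,dr',
\]
with connectivity and delay
\[
J(r,r')=\hat c\,e^{-\xi\|r-r'\|_1},\qquad \tau(r,r')=\tau_0+\|r-r'\|_1 .
\]
Here $\alpha,\tau_0>0$ and $\hat c,\xi\in\R$. The firing rate $S$ is smooth, with $S(0)=0$ and $\hat c\,S'(0)\neq0$.

Put $Y=C(\bar\Omega;\C)$ and $X=C([-\tau_{max},0];Y)$, where $\tau_{max}=\tau_0+2a+2b$. The linearization at $V=0$ has the generator
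\[
A\varphi=\varphi',\qquad D(A)=\{\varphi\in C^1([-\tau_{max},0];Y):\ \varphi'(0)=-\alpha\varphi(0)+B\varphi\},
\]
where the bounded operator $B:X\to Y$ is given by
\[
(B\varphi)(r)=S'(0)\int_\Omega J(r,r')\,\varphi(-\tau(r,r'))(r')\,dr'.
\]
We write $\sigma(A)$, $\sigma_p(A)$ and $\varrho(A)$ for its spectrum, point spectrum and resolvent set. For $z\in\C$ let
\[
k=k(z)=z+\xi,\qquad c=c(z)=\hat c\,S'(0)e^{-\tau_0z}\neq0,
\]
and define on $Y$ the operators
\[
(K(z)q)(r)=c\int_\Omega e^{-k\|r-r'\|_1}q(r')\,dr',\qquad \Delta(z)=z+\alpha-K(z).
\]

Since its kernel is continuous, $K(z)$ is compact. So for $z\neq-\alpha$ the Fredholm alternative applies: \emph{$\ker\Delta(z)$ is finite-dimensional, and if it is trivial, then $\Delta(z)$ has a bounded inverse.} The passage from $A$ to $\Delta(z)$ is standard \cite{vG}; we include it for completeness.

\begin{lem}\label{lem:reduction}
The eigenvectors of $A$ for the eigenvalue $z$ are the functions $\theta\mapsto e^{z\theta}q$ with $0\neq q\in\ker\Delta(z)$. If $z\neq-\alpha$ and $\ker\Delta(z)=\{0\}$, then $z\in\varrho(A)$.
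\end{lem}
\begin{proof}
For $f\in X$ put $w_f(\theta)=\int_\theta^0e^{z(\theta-s)}f(s)\,ds$. The solutions of $z\varphi-\varphi'=f$ are $\varphi(\theta)=e^{z\theta}q+w_f(\theta)$ with $q\in Y$. As $B(e^{z\,\cdot}q)=K(z)q$, such a $\varphi$ lies in $D(A)$ exactly when
\begin{equation}\label{eq:reduction}
\Delta(z)q=f(0)+Bw_f .
\end{equation}
Taking $f=0$ gives the first claim, and the Fredholm alternative gives the second.
\end{proof}

\section{Spectral properties of the linearized equation}\label{s:spectrum}

\subsection{From an integral operator to a Sturm--Liouville problem}

The kernel of $K(z)$ is $c\,e^{-k|x-x'|}e^{-k|y-y'|}$. We therefore begin with the operator
\[
(T_af)(x)=\int_{-a}^ae^{-k|x-s|}f(s)\,ds
\]
and the SLP
\begin{equation}\label{eq:SLP}
\phi''=\rho^2\phi\ \text{ on }[-a,a],\qquad k\phi(\pm a)\pm\phi'(\pm a)=0 .
\end{equation}
Let $R_a(z)$ be the set of $\rho\in\C$ for which \eqref{eq:SLP} has a nontrivial solution. The condition at $-a$ determines this solution up to a factor. Since the problem is invariant under $x\mapsto-x$, the solution is even or odd. Hence $\rho\in R_a(z)$ exactly in the following two cases:
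\begin{equation}\label{eq:modes}
\begin{aligned}
k\cosh(\rho a)+\rho\sinh(\rho a)&=0, &\quad\text{with solution }\ \phi_\rho(x)&=\cosh(\rho x),\\
k\,\rho^{-1}\sinh(\rho a)+\cosh(\rho a)&=0, &\quad\text{with solution }\ \phi_\rho(x)&=\rho^{-1}\sinh(\rho x).
\end{aligned}
\end{equation}
For $\rho=0$ we read $\rho^{-1}\sinh(\rho x)$ as $x$. On $[-b,b]$ we use the notation $T_b$, $\nu\in R_b(z)$ and $\psi_\nu(y)$.

\begin{lem}\label{lem:green}
Let $k\neq0$ and $f\in L^2(-a,a)$. Then $u=T_af$ is the unique solution in $H^2(-a,a)$ of
\begin{equation}\label{eq:green}
k^2u-u''=2kf,\qquad ku(\pm a)\pm u'(\pm a)=0 .
\end{equation}
Consequently $T_a$ is injective, and its eigenfunctions are the nonzero multiples of the $\phi_\rho$, $\rho\in R_a(z)$. For these, $\rho^2\neq k^2$ and
\begin{equation}\label{eq:eig}
T_a\phi_\rho=\frac{2k}{k^2-\rho^2}\,\phi_\rho .
\end{equation}
\end{lem}
\begin{proof}
Write $u=u_-+u_+$, where $u_-$ and $u_+$ are the integrals over $s<x$ and $s>x$. Then $u_-'=f-ku_-$ and $u_+'=ku_+-f$. Thus $u'=k(u_+-u_-)$ and $u''=k^2u-2kf$. The boundary conditions follow from $u_-(-a)=u_+(a)=0$. The difference of two solutions has the form $C_+e^{kx}+C_-e^{-kx}$, and the boundary conditions give $2ke^{ka}C_\pm=0$. This proves the first statement, and with it injectivity.

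If $T_a\phi=\mu\phi$ with $\phi\neq0$, then $\mu\neq0$, and \eqref{eq:green} becomes \eqref{eq:SLP} with $\rho^2=k^2-2k/\mu$. Conversely, $\phi_\rho$ solves \eqref{eq:green} with $2kf=(k^2-\rho^2)\phi_\rho$. Hence $2k\phi_\rho=(k^2-\rho^2)T_a\phi_\rho$, which gives $\rho^2\neq k^2$ and \eqref{eq:eig}.
\end{proof}

\subsection{Characterization of the spectrum}

Following \cite[Section 3.1]{SPDG}, we set
\[
P_z(\rho,\nu)=(z+\alpha)(k^2-\rho^2)(k^2-\nu^2)-4ck^2 .
\]

\begin{thm}\label{thm:spectrum}
Let $z\neq-\alpha$ and $k(z)\neq0$. If $P_z(\rho,\nu)=0$ for some $\rho\in R_a(z)$ and $\nu\in R_b(z)$, then $\Delta(z)\phi_\rho\psi_\nu=0$, and $z\in\sigma_p(A)$ with eigenvector $e^{z\theta}\phi_\rho(x)\psi_\nu(y)$. If there is no such pair, then $z\in\varrho(A)$.
\end{thm}
\begin{proof}
Let $T_x$ and $T_y$ be the operators on $Y$ that apply $T_a$ in the variable $x$ and $T_b$ in the variable $y$. By Fubini's theorem,
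\[
K(z)=c\,T_xT_y=c\,T_yT_x .
\]
Together with \eqref{eq:eig} this gives, for $\rho\in R_a(z)$ and $\nu\in R_b(z)$,
\begin{equation}\label{eq:diag}
\Delta(z)\phi_\rho\psi_\nu=\frac{P_z(\rho,\nu)}{(k^2-\rho^2)(k^2-\nu^2)}\,\phi_\rho\psi_\nu .
\end{equation}
The first claim now follows from Lemma~\ref{lem:reduction}.

Suppose that $z\notin\varrho(A)$. Then $\ker\Delta(z)$ is nonzero and finite-dimensional. It is invariant under $T_x$, because $T_x$ commutes with $\Delta(z)$. So it contains a $q\neq0$ with $T_xq=\mu q$ for some $\mu\in\C$. For this $q$, the equation $\Delta(z)q=0$ reads
\[
(z+\alpha)q=c\mu\,T_yq .
\]
Hence $\mu\neq0$ and $T_yq=\mu'q$, where $c\mu\mu'=z+\alpha$. Choose $(x_0,y_0)$ with $q(x_0,y_0)\neq0$. Then $q(\cdot,y_0)$ is an eigenfunction of $T_a$ with eigenvalue $\mu$, and $q(x_0,\cdot)$ is an eigenfunction of $T_b$ with eigenvalue $\mu'$. By Lemma~\ref{lem:green},
\[
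\mu=\frac{2k}{k^2-\rho^2},\qquad \mu'=\frac{2k}{k^2-\nu^2}
\]
for some $\rho\in R_a(z)$ and $\nu\in R_b(z)$. The relation $c\mu\mu'=z+\alpha$ is then $P_z(\rho,\nu)=0$.
\end{proof}

This is \cite[Theorem 4.11]{SPDG}, without the hypothesis made there that the products $\phi_\rho\psi_\nu$ form a basis.

The two excluded points are easily dealt with. At $z=-\xi\neq-\alpha$ we have $K(z)q=c\int_\Omega q$. So this point is an eigenvalue if $\alpha-\xi=4ab\,c(-\xi)$, and lies in $\varrho(A)$ otherwise. The point $z=-\alpha$ always lies in $\sigma(A)$. Indeed, for $f(\theta)=e^{n\theta}g$ the right side of \eqref{eq:reduction} is $g+O(\|g\|/n)$. For a fixed large $n$ it therefore runs through all of $Y$ as $g$ does, while the compact operator $\Delta(-\alpha)$ is not onto.

\section{The resolvent problem}\label{s:resolvent}

We now construct the basis and solve $\Delta(z)q=g$. By \eqref{eq:reduction}, this also determines $(z-A)^{-1}$. A \emph{Riesz basis} is the image of an orthonormal basis under a bounded invertible operator.

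\subsection{A basis of eigenfunctions}

We use the bilinear form $(f,g)=\int fg$, without complex conjugation. Since $(T_af,g)=(f,T_ag)$, eigenfunctions with different eigenvalues are orthogonal for this form.

\begin{defin}
A point $z$ with $k(z)\neq0$ is \emph{regular} if $(\phi_\rho,\phi_\rho)\neq0$ and $(\psi_\nu,\psi_\nu)\neq0$ for all $\rho\in R_a(z)$ and $\nu\in R_b(z)$. Otherwise it is \emph{exceptional}.
\end{defin}

We show in Section~\ref{s:example} that the exceptional points form a countable set, and that at these points the products $\phi_\rho\psi_\nu$ are not complete. So every $z$ for which \cite[Proposition 4.12]{SPDG} has a basis to work with is regular.

\begin{prop}\label{prop:basis}
Let $k\neq0$. Then $L^2(-a,a)$ has a Riesz basis $\{\phi_m\}_{m\geq0}$ that consists of eigenfunctions and finitely many generalized eigenfunctions of $T_a$. The $\phi_m$ are continuous and uniformly bounded, and their eigenvalues $\mu_m=2k/(k^2-\rho_m^2)$ are $O(m^{-2})$. If $z$ is regular, then all $\phi_m$ are eigenfunctions, and we may take $(\phi_m,\phi_n)=\delta_{mn}$.
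\end{prop}
\begin{proof}
We first find the eigenfunctions of high index. On the disc $|\theta|\leq1$ the map
\[
\theta\mapsto\arctan\frac{2ak}{m\pi+2\theta}
\]
is $O(m^{-1})$, with derivative $O(m^{-2})$. For large $m$ it is a contraction of the disc, so it has a fixed point $\theta_m=O(m^{-1})$. Put
\begin{equation}\label{eq:omega}
\omega_m=\frac{m\pi+2\theta_m}{2a},\qquad \phi_m(x)=a^{-1/2}\cos\bigl(\omega_m(x+a)-\theta_m\bigr).
\end{equation}
The argument of the cosine is $-\theta_m$ at $x=-a$ and $m\pi+\theta_m$ at $x=a$. Since $\omega_m\tan\theta_m=k$, the function $\phi_m$ solves \eqref{eq:SLP} with $\rho_m=i\omega_m$. Moreover, $\phi_m=e_m+O(m^{-1})$ uniformly on $[-a,a]$, where
\[
e_0=(2a)^{-1/2},\qquad e_m(x)=a^{-1/2}\cos\frac{m\pi(x+a)}{2a}\quad(m\geq1)
\]
is the orthonormal cosine basis.

Choose $M$ so large that the $\mu_m$ with $m\geq M$ are distinct, that $(\phi_m,\phi_m)\neq0$ for these $m$, and that $\sum_{m\geq M}\|\phi_m-e_m\|_{L^2}^2<1$. Define $Ue_m=e_m$ for $m<M$ and $Ue_m=\phi_m$ for $m\geq M$. By the Cauchy--Schwarz inequality $\|U-I\|<1$, so $U$ is invertible. Thus $\{\phi_m\}_{m\geq M}$ is a Riesz basis of a closed subspace $W$ of codimension $M$.

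It remains to supply $M$ more functions. The space
\[
F=\{f\in L^2(-a,a):\ (f,\phi_m)=0\text{ for all }m\geq M\}
\]
is the complex conjugate of $W^\perp$, so it has dimension $M$. It is invariant under $T_a$ by symmetry. If $f=\sum_{m\geq M}\gamma_m\phi_m$ lies in $F$, then $0=(f,\phi_m)=\gamma_m(\phi_m,\phi_m)$, so $f=0$. Therefore $L^2(-a,a)=F\oplus W$. We complete the Riesz basis by a Jordan basis $\phi_0,\dots,\phi_{M-1}$ of $T_a|_F$. These functions are continuous, because injectivity gives $F=T_aF$.

Finally, suppose that $(T_a-\mu)\chi=\phi$ and $(T_a-\mu)\phi=0$. Then $(\phi,\phi)=(\chi,(T_a-\mu)\phi)=0$. Hence for regular $z$ there are no Jordan chains. The eigenspaces are one-dimensional, so the $\mu_m$ are distinct and the $\phi_m$ are mutually orthogonal for the bilinear form. As $(\phi_m,\phi_m)\to1$, normalizing preserves the other properties.
\end{proof}

Let $\{\psi_n\}$ and $\{\nu_n\}$ be the corresponding objects on $[-b,b]$. Each of the two bases is the image of a cosine basis under a bounded invertible operator. Applying one operator in $x$ and the other in $y$, we see that $\{\phi_m\psi_n\}$ is a Riesz basis of $L^2(\Omega)$.

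For regular $z$, the coefficients of $q\in Y$ in this basis are $q_{mn}=\int_\Omega q\,\phi_m\psi_n$. Since $K(z)$ is bounded on $L^2(\Omega)$,
\begin{equation}\label{eq:expansion}
K(z)q=\sum_{m,n}\kappa_{mn}\,q_{mn}\,\phi_m\psi_n,\qquad \kappa_{mn}=\frac{4ck^2}{(k^2-\rho_m^2)(k^2-\nu_n^2)} .
\end{equation}
The $q_{mn}$ and the $\phi_m\psi_n$ are uniformly bounded, and $\sum|\kappa_{mn}|<\infty$. So the series converges absolutely and uniformly, and \eqref{eq:expansion} holds in $Y$.

\subsection{A formula for the resolvent}

\begin{thm}\label{thm:resolvent}
Let $z\in\varrho(A)$ be regular and let $g\in Y$. Then $\Delta(z)q=g$ has a unique solution $q\in Y$, namely
\begin{equation}\label{eq:resolvent}
q=\frac{g}{z+\alpha}+\frac{4ck^2}{z+\alpha}\sum_{m,n}\frac{g_{mn}}{P_z(\rho_m,\nu_n)}\,\phi_m\psi_n,\qquad g_{mn}=\int_\Omega g\,\phi_m\psi_n .
\end{equation}
The series converges absolutely and uniformly on $\bar\Omega$.
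\end{thm}
\begin{proof}
We have $z\neq-\alpha$ and $\ker\Delta(z)=\{0\}$, so $q$ exists and is unique. Comparing coefficients gives $(z+\alpha-\kappa_{mn})q_{mn}=g_{mn}$. By Theorem~\ref{thm:spectrum}, $P_z(\rho_m,\nu_n)\neq0$, and therefore
\[
\kappa_{mn}q_{mn}=\frac{4ck^2g_{mn}}{P_z(\rho_m,\nu_n)} .
\]
Now insert \eqref{eq:expansion} into $(z+\alpha)q=g+K(z)q$.
\end{proof}

This is \cite[Proposition 4.12]{SPDG}, with the convergence improved from $L^2(\Omega)$ to $Y$.

At an exceptional $z\in\varrho(A)$ the formula needs a finite correction. Write $T_a=D_a+N_a$, where $D_a\phi_m=\mu_m\phi_m$ and $N_a$ is nilpotent and commutes with $D_a$, and do the same for $T_b$. Multiplying out gives $K(z)=D+N$, where $D\phi_m\psi_n=\kappa_{mn}\phi_m\psi_n$ and $N$ is nilpotent and commutes with $D$. The $\kappa_{mn}$ tend to $0$, and by Theorem~\ref{thm:spectrum} none equals $z+\alpha$. Hence on $L^2(\Omega)$ we have the finite sum
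\[
\Delta(z)^{-1}=\sum_{j\geq0}(z+\alpha-D)^{-j-1}N^j .
\]

\subsection{Completeness in the supremum norm}

The next result is not needed above. Part (a) settles the point left open in \cite[Section 4.2.1]{SPDG}, and part (b) recovers \cite[Theorem 4.9]{SPDG}.

\begin{cor}
\begin{itemize}
\item[(a)] For regular $z$, the products $\phi_m\psi_n$ span a dense subspace of $Y$.
\item[(b)] For every $z$, the exponentials $e^{\rho x}$, $\rho\in R_a(z)$, span a dense subspace of $C([-a,a])$.
\end{itemize}
\end{cor}
\begin{proof}
(a) By \eqref{eq:expansion}, the closed span contains the range of $K(z)$. By Lemma~\ref{lem:green}, this range contains all products $u(x)v(y)$ of $C^2$ functions that satisfy the boundary conditions. A uniformly small smooth perturbation can change the derivatives of a polynomial at the endpoints arbitrarily, while keeping its values there. So these products approximate every monomial $x^iy^j$, and the Weierstrass theorem applies.

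(b) The construction \eqref{eq:omega} is also valid for $k=0$. On $[-2a,2a]$ we have $e^{\pm i\omega_mx}=e^{\pm im\pi x/(2a)}+O(m^{-1})$. By the argument used for $U$, the closed span of these functions has finite codimension in $L^2(-2a,2a)$. Let $\lambda$ be a complex measure on $[-a,a]$ that annihilates them. Then so does $\lambda*v$, for every continuous $v$ supported in $[-a,a]$. The map $v\mapsto\lambda*v$ thus has finite rank, and $\lambda*v=0$ for some $v\neq0$. The Fourier transforms of $\lambda$ and $v$ are entire and their product vanishes, so $\lambda=0$. The claim follows from the Hahn--Banach theorem.
\end{proof}

\section{An example of an exceptional point}\label{s:example}

Suppose that $(\phi_\rho,\phi_\rho)=0$ for some $\rho\in R_a(z)$, where $k\neq0$. Then $\phi_\rho$ is orthogonal, for the bilinear form, to every solution of the SLP, including itself. So the function $(x,y)\mapsto\overline{\phi_\rho(x)}$ is orthogonal in $L^2(\Omega)$ to all products of eigenfunctions, and these are not complete. The same holds in the variable $y$.

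Put $w=2a\rho$. In the two cases of \eqref{eq:modes} we find
\[
(\phi_\rho,\phi_\rho)=\frac{\sinh w+w}{2\rho}\qquad\text{and}\qquad(\phi_\rho,\phi_\rho)=\frac{\sinh w-w}{2\rho^3},
\]
with positive limits at $\rho=0$. These expressions vanish for countably many $\rho$ only, and each such $\rho$ determines $k$ through \eqref{eq:modes}. Hence the exceptional set is countable.

It is also nonempty. The function $1+w^{-1}\sinh w$ is an entire function of $w^2$ of order $1/2$. By Hadamard's factorization theorem it has a zero $w=2a\rho\neq0$. Then $\sinh(\rho a)\cosh(\rho a)=-\rho a$, so
\[
k=a^{-1}\sinh^2(\rho a)\neq0
\]
satisfies the first equation of \eqref{eq:modes}, and $z=k-\xi$ is exceptional. This $z$ is not real, since for real $k$ the operator $T_a$ is self-adjoint and the $\phi_\rho$ are real. In particular $z\neq-\alpha$. Numerically, one such point is given by
\[
w\approx2.251+4.212\,i,\qquad ak\approx-1.651-2.060\,i .
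\]

Differentiating \eqref{eq:modes} shows that $\rho$ is a multiple root. The statement in \cite[Section 4.2]{SPDG} that all roots are simple must therefore be restricted to regular points. Self-orthogonal modes of this kind are well known in duct acoustics, where they occur at Cremer's optimal impedance \cite{BiPagneux}. Theorem~\ref{thm:spectrum} applies at these points without change.

\section{Conclusions}

For a single exponential, the characteristic operator on a rectangle factors into two commuting operators, each acting in one variable. Together with compactness, this determines the whole spectrum. The PDE and the completeness theory are not needed for that purpose. The series for the resolvent rests on a basis, which we obtained by perturbing the cosine basis and adding a finite Jordan basis.

For a sum of two or more exponentials the factorization is lost, and our argument does not apply.

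\end{document}
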